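# Infinitely many reappearances of invariant curves in analytic standard families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_g$ be the set of parameters $k$ for which the standard-like map with force $kg$ has a rotational invariant curve. We construct a real-analytic $g$ for which $A_g$ has infinitely many components with nonempty interior. We also show that every compact set containing $0$ is approximated by sets $A_g$ with $g$ a trigonometric polynomial.

## 1. Introduction

For a $1$-periodic function $g$ of mean zero, consider the maps
$$(x,y)\mapsto\bigl(x+y+kg(x),\ y+kg(x)\bigr)$$
of $\mathbb T\times\mathbb R$. Let $A_g$ be the set of $k\in\mathbb R$ for which there is a rotational invariant curve (RIC). For smooth $g\ne0$, this set is a compact neighbourhood of $0$. For the sine it is conjectured to be an interval, following Greene [4].

Reappearance of invariant curves as $k$ grows was established by Bullett [3] for a piecewise linear $g$. For analytic families it was studied numerically by Wilbrink [13] and by Ketoja and MacKay [7]. The best rigorous analytic result we know is due to Addas-Zanata [1]: there is a real-analytic $g$ for which $A_g$ has at least two nondegenerate components. His example is an approximation of Bullett's. We strengthen this result in two directions.

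**Theorem A.** *There are a real-analytic, $1$-periodic, mean-zero function $g$ and constants $\lambda,\alpha_0,\alpha_1>0$ such that, for all large $n$,*
$$1+\alpha_0e^{-\lambda n}\in\operatorname{int}A_g,\qquad 1+\alpha_1e^{-\lambda n}\notin A_g .$$
*In particular, $A_g$ has infinitely many nondegenerate components. Moreover, the single point $\{1\}$ is a component of $A_g$.*

**Theorem B.** *Let $K\subset\mathbb R$ be a compact set containing $0$, and let $U\supset K$ be open. There is a mean-zero trigonometric polynomial $g$ with*
$$K\subset\operatorname{int}A_g\subset A_g\subset U .$$

Thus trigonometric polynomials realize every finite pattern of existence and non-existence at prescribed nonzero parameters, and give arbitrarily many nondegenerate components. The Hausdorff limits of their sets $A_g$ are exactly the compact sets containing $0$. We make no claim about the sine family itself.

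For Theorem A we unfold a saddle connection. The return map is asymptotically periodic in $\log(k-1)$, and we design it to have an invariant curve at one phase and none at another. For Theorem B we place small obstacles, each transparent only at certain speeds, at different heights of a potential.

We use several known ideas: Herman's functional equation [5], the second-variation obstruction of converse KAM theory [9, 10], and the separatrix map [12]. That a distorted transition along a separatrix can exclude nearby invariant curves is an idea of Katok and Krikorian [6]; see [8] for the opposite regime.

## 2. Preliminaries

Smooth means $C^\infty$. We allow any period $L$, since replacing $g(x)$ by $g(Lx)/L$ restores period $1$ without changing $A_g$. A *force* is a continuous $L$-periodic function $G$ of mean zero. In terms of consecutive positions, the map is $F_G(x,x')=(x',2x'-x+G(x'))$, and its orbits satisfy
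$$x_{n+1}-2x_n+x_{n-1}=G(x_n).\tag{1}$$
The cylinder is the quotient by $D(x,x')=(x+L,x'+L)$.

### Herman's equation

A *solution for $G$* is an increasing homeomorphism $H$ of $\mathbb R$ with $H(x+L)=H(x)+L$ and
$$H+H^{-1}=2\,\mathrm{id}+G.\tag{2}$$
Its graph is a RIC. Conversely, suppose $G$ is smooth and $F_G$ has an invariant essential closed curve, simple or not. Birkhoff's theorem [5, 10], applied to the lower component of its complement, gives an invariant graph and hence a solution.

If $H$ is a solution, so are $H^{-1}$ and $H\pm L$. We may therefore *normalize* its rotation number to lie in $[0,L/2]$. By (2), the increments of $H^{\pm1}$ are bounded by those of $2\,\mathrm{id}+G$. For smooth $G$ this gives $G'\ge-2$ and $\operatorname{Lip}H\le2+\|G'\|_\infty$. It also gives:

**Compactness.** If $G_j\to G$ uniformly, normalized solutions for $G_j$ have a subsequence converging uniformly to a normalized solution for $G$.

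For any increasing homeomorphism $H$ of $\mathbb R$, put
$$\mathcal E_H(x)=\int_x^{H(x)}\bigl(x-H^{-1}(\xi)\bigr)\,d\xi .$$
When $H(x)\ge x$, this is the area of $\{(\xi,\xi'):\xi<x<\xi'<H(\xi)\}$. The function $\mathcal E_H=\mathcal E_{H^{-1}}$ vanishes exactly at the fixed points of $H$. Monotonicity and the formula for integrating an inverse function give
$$0\le\mathcal E_H\le|H-\mathrm{id}|\,|\mathrm{id}-H^{-1}|,\qquad \mathcal E_H'=H+H^{-1}-2\,\mathrm{id}.\tag{3}$$

### Return maps

A *KAM circle* of a smooth area-preserving twist map $B$ of an annulus is a smooth invariant graph with Diophantine rotation number. We use the invariant curve theorem [11, 2], combined with smooth linearization on the circle [14], in the following form.

*If $B$ has a KAM circle, then every smooth map with the intersection property that is sufficiently $C^\infty$-close to $B$ near that circle has a nearby smooth invariant graph with the same rotation number.*

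Write $T(t,r)=(t+1,r)$, and identify annulus maps with their lifts.

**Lemma 1.** *Let $B$ have a KAM circle, and let $\Omega$ be a $T$-invariant neighbourhood of its lift. Let $G_j$ be smooth forces with deck translations $D_j$, and let $n_j\to\infty$. Let $\Phi_j$ be smooth embeddings into $\mathbb R^2$ of open sets exhausting $\mathbb R^2$. Suppose that*
$$\Phi_j^{-1}F_{G_j}\Phi_j\to T,\qquad \Phi_j^{-1}D_j^{-1}F_{G_j}^{n_j}\Phi_j\to B$$
*in $C^\infty$ on compact subsets of $\Omega$. Then $F_{G_j}$ has a RIC for all large $j$.*

*Proof.* Drop the index and put $S=\Phi^{-1}F\Phi$. Take a smooth $\omega(t,r)=\omega(t)\ge0$, compactly supported in $t$ and positive on $[0,1]$. On a fixed long piece of a strip around the circle, set
$$\Theta(z)=\frac{\sum_i\omega(S^iz)\,T^{-i}S^iz}{\sum_i\omega(S^iz)},$$
summing over a fixed finite range so large that its end terms vanish. Then $\Theta S=T\Theta$ and $\Theta\to\mathrm{id}$. After this change of chart, $F$ is exactly $T$. So $D^{-1}F^n$ descends to an annulus map converging to $B$.

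Let $\alpha=(x'-x)\,dx'$. Since $G$ has mean zero, $F^*\alpha-\alpha=dW$ with $W\circ D=W$. For an arc from $z$ to $Fz$, the number $\int\alpha-W(z)$ is unchanged when $F$ or $D$ is applied to the arc. By Stokes' theorem, the difference of two such numbers is the signed area between the corresponding closed curves in the annulus. Hence the annulus map has the intersection property, and it has an invariant graph for large $j$.

This graph extends to a curve $c:\mathbb R\to\mathbb R^2$ with $Fc(t)=c(t+1)$ and $Dc(t)=c(\beta^{-1}(t)+n)$. Here $\beta$ lifts a circle diffeomorphism and has displacement bounded independently of $j$. For large $j$, the curve $c$ therefore projects to an invariant closed curve of degree one. ∎

## 3. Proof of Theorem A

### 3.1. Saddle connections

Call an increasing homeomorphism $h$ of $\mathbb R$ *admissible* if it is smooth near $0$ and
$$h(x+L)=h^{-1}(x)+L,\quad h(0)=0,\quad 2<h'(0)<3,\quad h>\mathrm{id}\text{ on }(0,L).$$
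Then $g=h+h^{-1}-2\,\mathrm{id}$ is $L$-periodic, and it has mean zero by (3). The map $h^+=\max(h,h^{-1})$ is a solution for $g$.

For $k>0$ the origin is a saddle of $F_{kg}$. Its local unstable manifold is the graph of a germ $w_k$, with $w_1=h$. By reversibility of (1), its local stable manifold is the graph of $w_k^{-1}$.

**Lemma 2.** *Let $k>0$, and let $H$ be a solution for $kg$ with a fixed point. After possibly inverting $H$, we have $H=\max(w_k,w_k^{-1})$ near $0$. If $k=1$, then $H=h^+$.*

*Proof.* By (3), $\mathcal E_H$ and $k\mathcal E_h$ differ by a constant. Both have minimum zero, so they agree, and the fixed set of $H$ is $L\mathbb Z$. We may assume $H\ge\mathrm{id}$. Small positive points converge monotonically to $0$ in the past, and small negative points do so in the future. This proves the first assertion. By (1), the germ at $0^+$ determines $H$ on $(0,L)$. ∎

Now let $h$ be an admissible smooth diffeomorphism, with $h'(0)=e^\lambda$. Let $\chi:\mathbb R\to(-L,L)$ be its linearization, so that $h(\chi(z))=\chi(e^\lambda z)$ and $\chi'(0)=1$. Define diffeomorphisms $\mathbb R\to(0,L)$ by
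$$X(t)=\chi(e^{\lambda t}),\qquad Y(s)=L+\chi(-e^{-\lambda s}).$$
Both conjugate the unit translation to $h$, so $\psi=Y^{-1}\circ X$ lifts a circle diffeomorphism. Put
$$\nu(t)=\sum_n g(X(t+n))X'(t+n),\qquad S[X](t)=\sum_n\bigl(X(t+n+1)-X(t+n)\bigr)^2 .$$
Summation by parts in (1) gives $\nu=-\frac12S[X]'$.

We call $(\lambda,\psi,\nu)$ the *data* of $h$. They depend continuously on $h$ in the $C^\infty$ topology. Indeed, the series for $\nu$ and the series $\log(\chi^{-1})'=\sum_{n\ge0}\log\bigl(e^\lambda(h^{-1})'\circ h^{-n}\bigr)$ converge geometrically with all derivatives, locally uniformly in $h$.

### 3.2. Curves passing close to a saddle

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. Let $w_j\to w$ in $C^2$ near $0$, with $w_j(0)=0$ and $2<w'(0)<3$. Let $H_j>\mathrm{id}$ be increasing homeomorphisms. Suppose that, on a fixed neighbourhood of $0$,*
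$$H_j+H_j^{-1}=w_j+w_j^{-1}\quad\text{and}\quad H_j\to\max(w,w^{-1})\text{ uniformly}.$$
*Then for each small $\rho>0$ and all large $j$, the values of $H_j-w_j^{-1}$ on $I^-=[-\rho,-\rho/4]$ and of $H_j-w_j$ on $I^+=[\rho/4,\rho]$ are positive, and the ratio of any two of these values is at most $C_0$.*

*Proof.* Drop $j$, and put $u=H-w^{-1}$ and $v=H-w$. The functional equation gives
$$u(Hx)=w(Hx)-x=w'(\xi)\,u(x),\qquad v(Hx)=w^{-1}(Hx)-x=(w^{-1})'(\xi')\,v(x).\tag{4}$$
Here $\xi$ lies between $w^{-1}x$ and $Hx$, and $\xi'$ lies between $wx$ and $Hx$.

Every orbit meets each of $I^\pm$ once or twice. Consider an orbit segment from $x_0\in I^-$ to $x_N\in I^+$. Both $v(x_0)$ and $u(x_N)$ are positive and within an absolute factor of $\rho$. By (4), $u$ increases and $v$ decreases geometrically along the segment, so $\sum(u+v)(x_i)=O(\rho)$.

Since $u-v=w-w^{-1}$, the points $\xi,\xi'$ are $O(u+v)$. The products of the multipliers in (4) are therefore $w'(0)^{\pm N}e^{O(\rho)}$. For small $\rho$, both $u(x_0)$ and $v(x_N)$ are thus within an absolute factor of $\rho\,w'(0)^{-N}$. Finally, orbits of $H$ interlace, so the values of $N$ for any two segments differ by at most an absolute constant. ∎

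### 3.3. An isolated connection with prescribed data

**Proposition 4.** *Let $\psi_0$ lift a smooth orientation-preserving circle diffeomorphism, with $\psi_0'(1/2)<1/(4C_0)$. Let $\nu_0$ be smooth, $1$-periodic and of mean zero. For some $L$ and some integer $m$, there are admissible real-analytic diffeomorphisms $h$ such that:*

1. *their data are arbitrarily $C^\infty$-close to $(1,\psi_0-m,\nu_0)$;*
2. *the only normalized solutions for $g=h+h^{-1}-2\,\mathrm{id}$ are $h^+$ and its inverse.*

*Proof.* **Step 1: realizing the data.** Choose a smooth $X_0$ with $X_0'>0$ such that $X_0=e^t$ for $t\le-3$, $X_0'=1$ on $[-2,2]$, and $X_0=L_0-e^{-\psi_0(t)}$ for $t\ge3$, for some $L_0$. Choose a smooth $1$-periodic $R>0$ with $-\frac12(S[X_0]+2R)'=\nu_0$. Write
$$R(t)=\sum_n(\zeta_1^2+\zeta_2^2)(t+n),$$
where $\zeta_1,\zeta_2\ge0$ are smooth and supported in $[-0.4,0.4]$ and $[0.1,0.9]$ respectively.

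Take a large integer $N$, and put $m=10N+5$ and $L=L_0+m$. Insert into $X_0$, at $t=0$, a segment of slope $1$ and length $m$. This adds $m$ to $S[X_0]$. Next add the bumps
$$N^{-1/2}\zeta_1(t-5i)\quad(1\le i\le N),\qquad N^{-1/2}\zeta_2(t-5i)\quad(N<i\le2N).$$
A bump with value $\zeta$ replaces two unit steps by $1+\zeta$ and $1-\zeta$. So together the bumps add $2R$ to $S$.

Finally, let $\vartheta$ be smooth and nondecreasing, with $|\vartheta|\le1/2$. Multiply the first bump by $\sqrt{1+\vartheta(t-5)}$ and the second by $-\sqrt{1-\vartheta(t-10)}$. This leaves $S$ unchanged. Call the resulting function $X$. The terms of $X'$ containing $\vartheta'$ are nonnegative, so we can fix $N$ such that $X'\ge1/2$ on $[0,m]$ for every $\vartheta$.

Define $h(X(t))=X(t+1)$, and extend by $h(x+L)=h^{-1}(x)+L$. Then $h(x)=ex$ near $0$. The map $h$ is an admissible smooth diffeomorphism with data $(1,\psi_0-m,\nu_0)$, whatever $\vartheta$ is.

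**Step 2: a singular limit.** Make the same construction with a function $\vartheta_*$ that equals $t^{1/3}$ near $0$ and is smooth elsewhere. This gives $X_*,h_*,g_*$. Put $z_n=X_*(n)$. Both $h_*^{\pm1}$ have derivative zero at $z_5$. The force $g_*$ is locally Lipschitz off
$$\Sigma=\{z_4,z_6,z_9,z_{11}\}+L\mathbb Z .$$

Let $H$ be a normalized solution for $g_*$. The increasing maps $H^{\pm1}$ have sum $h_*+h_*^{-1}$, so both have derivative zero at $z_5$. Hence $H^{\mp1}$ is not Lipschitz near $H^{\pm1}(z_5)$, and by (2) neither is $g_*$. Thus $H^{\pm1}(z_5)\in\Sigma$.

These two points have sum $z_4+z_6$. Also $z_n=z_0+n$ for $n=4,6,9,11$, and $L>12$. So they are $z_6+iL$ and $z_4-iL$, in some order, for an integer $i$. By (1), one of the solutions $H^{\pm1}-iL$ has the bounded orbit $(z_n)$. Therefore $H$ has rotation number zero, and Lemma 2 gives $H=(h_*^+)^{\pm1}$.

**Step 3: analytic approximation.** Every admissible smooth diffeomorphism $h$ is a $C^\infty$ limit of analytic ones. To see this, put $J(x)=h(x+L)$. The symmetry of $h$ is equivalent to $J^2=\mathrm{id}+2L$. The diffeomorphism $\phi=(\mathrm{id}+J)/2$ commutes with translation by $2L$ and satisfies $J=\phi^{-1}\circ(\phi+L)$. Approximate $\phi-\mathrm{id}$ by a $2L$-periodic trigonometric polynomial, and use these formulas to define a new $h$. Its fixed points are hyperbolic continuations of the old ones. A small translation puts them back at $L\mathbb Z$.

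Take smooth nondecreasing $\vartheta_j$ equal to $\vartheta_*$ outside $[-1/j,1/j]$, and approximate the corresponding maps closely. We obtain analytic admissible $h_j$ whose data tend to $(1,\psi_0-m,\nu_0)$. Moreover $h_j\to h_*$ uniformly, and in $C^2$ near $0$ and near each point $X_*(n+\frac12)$.

**Step 4: isolation.** Suppose assertion 2 fails for infinitely many $h_j$. By Lemma 2, their forces have normalized solutions $H_j>\mathrm{id}$. By compactness and Step 2, $H_j\to h_*^+$.

Fix a small $\rho$. Choose $t\in\frac12+\mathbb Z$ and $n\in\mathbb N$ such that $x=X_*(t)$ and $L-X_*(t+n)$ both lie in $(\rho/4,\rho)$. The second identity in (4) holds globally for $v_j=H_j-h_j$, so
$$\frac{v_j(H_j^nx)}{v_j(x)}\longrightarrow\frac{X_*'(t)}{X_*'(t+n)}=\frac{x}{\psi_0'(1/2)\,(L-X_*(t+n))}>C_0 .$$
Since $v_j(\cdot+L)=H_j-h_j^{-1}$, this contradicts Lemma 3. ∎

### 3.4. Unfolding the connection

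Fix an admissible analytic diffeomorphism $h$. Let $k=1+\mu$ be near $1$, and write $F=F_{kg}$ and $w_k'(0)=\Lambda_k=e^{\lambda_k}$. The linearization $\chi_k$ of $w_k$, with $\chi_k'(0)=1$, is analytic in $(z,k)$. Define $X_k,Y_k$ from $\chi_k$ as before, and extend them to $\mathbb R$ by (1).

On any fixed compact range of $t$ and $s$, for $k$ near $1$, we have area-preserving *outgoing* and *incoming* charts
$$(t,E)\mapsto\Bigl(X_k(t),\,X_k(t+1)+\frac{E}{X_k'(t)}\Bigr),\qquad (s,\bar E)\mapsto\Bigl(Y_k(s),\,Y_k(s+1)+\frac{\bar E}{Y_k'(s)}\Bigr).$$
In either chart, $F$ translates the horizontal axis by $1$ and preserves area. It therefore has the form
$$(t,E)\mapsto\bigl(t+1+O(E),\ E+O(E^2)\bigr).\tag{5}$$

The change of charts is exactly
$$s=\psi_k(t),\qquad \psi_k'(t)\,\bar E=E+\mu\nu_k(t),\tag{6}$$
where $\psi_k=Y_k^{-1}\circ X_k$ and $\mu\nu_k(t)=X_k'(t)\bigl[X_k(t+1)-Y_k(\psi_k(t)+1)\bigr]$. The functions $\psi_k,\nu_k$ are analytic in $(t,k)$, and $\psi_1=\psi$.

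We also have $\nu_1=\nu$, by Melnikov's computation. Let $\xi_n$ be the $k$-derivative at $k=1$ of either $X_k(t+n)$ or $Y_k(\psi_k(t)+n)$. By (1), the Wronskian $W_n=X'(t+n)\xi_{n+1}-X'(t+n+1)\xi_n$ satisfies
$$W_n-W_{n-1}=g(X(t+n))X'(t+n).$$
It tends to zero at $-\infty$ in the first case and at $+\infty$ in the second. So the two values of $W_0$ differ by $\nu(t)$. Since the two values of $\xi_0$ agree, this difference is also $\nu_1(t)$.

**Proposition 5.** *Put $\gamma=2\lambda\sinh\lambda$ and $k=k_n(c):=1+\gamma e^{\lambda(c-n)}$. Use the outgoing chart with $E=\mu r$. As $n\to\infty$, we have $F\to T$ and $D^{-1}F^n\to B_c$, where*
$$B_c(t,r)=\Bigl(\psi(t)+c+\frac{\log\bar r}{\lambda},\ \bar r\Bigr),\qquad \bar r=\frac{r+\nu(t)}{\psi'(t)} .$$
*The convergence is $C^\infty$ on compact subsets of $\{r+\nu(t)>0\}$, uniformly for bounded $c$.*

*Proof.* By (5) and (6), it remains to compute the passage near the saddle. We work in a complex neighbourhood of the origin, with everything analytic in $k$. In the coordinates
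$$(x,x')=\bigl(\chi_k(p-q),\ \chi_k(\Lambda_kp-\Lambda_k^{-1}q)\bigr)$$
we have $F(p,q)=(\Lambda_kp\,m_1,\ \Lambda_k^{-1}q\,m_2)$, with $m_1(p,0)=m_2(0,q)=1$. Set
$$P=p\prod_{i\ge0}m_1(0,\Lambda_k^{-i}q),\qquad Q=q\prod_{i\ge1}m_2(\Lambda_k^{-i}p,0)^{-1}.$$
The ratios $P\circ F/P$ and $Q\circ F/Q$ are constant on both axes. Hence
$$F(P,Q)=\bigl(\Lambda_kP(1+O(PQ)),\ \Lambda_k^{-1}Q(1+O(PQ))\bigr).\tag{7}$$

The Jacobian of (7) is $1$ on the axes. So the density of the invariant area form is constant there, equal to its value $\Lambda_k-\Lambda_k^{-1}$ at the origin. Compare area forms, translating the incoming chart by $D^{-1}$. For $E,\bar E=O(\mu)$ we get, up to factors $1+O(\mu)$,
$$P=e^{\lambda t},\quad E=\gamma PQ\quad\text{(outgoing)},\qquad Q=e^{-\lambda s},\quad\bar E=\gamma PQ\quad\text{(incoming)}.$$

Start at $(s,\mu\bar r)$. By (5) we may assume $s$ is large enough for (7) to apply. Initially $P\sim\bar r e^{\lambda(s+c-n)}$. Fix a large $n_0$. By induction using (7), the first $n-n_0$ iterates stay in the coordinate neighbourhood. Over these iterates, $PQ$ is multiplied by $1+O(n\mu)$ and $P$ by $e^{\lambda(n-n_0)}(1+O(n\mu))$.

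Since $n\mu\to0$, the final coordinates $(t,r)$ tend to $(s+c+\lambda^{-1}\log\bar r-n_0,\ \bar r)$. Apply (5) for the remaining $n_0$ steps. These estimates hold on complex neighbourhoods of the compact sets considered, so Cauchy's inequalities give $C^\infty$ convergence. ∎

Each $B_c$ is an area-preserving twist map. It is exact because $\nu$ has mean zero, so it has the intersection property.

### 3.5. Choice of the data

Put
$$b(s)=\exp\bigl(\tfrac1{10}\cos2\pi s\bigr),\qquad \beta(s)=s+\log b(s).$$
The map $\beta$ lifts a circle diffeomorphism. Let $\eta<1/(4C_0)$ be a small positive absolute constant, determined below. Choose $\psi_0$ with
$$\psi_0(0)=0,\qquad \psi_0'(0)>1/\eta,\qquad \psi_0'<\eta\ \text{ on }\Pi=[\tfrac14,\tfrac34].$$
Choose $c_0$ so that $\beta\circ\psi_0+c_0$ has Diophantine rotation number. Define $a$ and $\nu_0$ by
$$a(\beta(s)+c_0)=b(s),\qquad \nu_0=\psi_0'\cdot(b\circ\psi_0)-a .$$
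Since $\int a=\int b\beta'=\int b$, the function $\nu_0$ has mean zero.

For the data $(1,\psi_0,\nu_0)$, a point with $r=a(t)$ has $\bar r=b(\psi_0(t))$. So the graph of $a$ is invariant under $B_{c_0}$, with dynamics $\beta\circ\psi_0+c_0$. It is a KAM circle.

The function $a$ is a translate of the fixed function $b\circ\beta^{-1}$, which attains its maximum $b(0)$ only once modulo $1$. So there are $t_1\in\{2/5,3/5\}$ and an absolute constant $\delta_0>0$ with
$$a(t_1)\le b(0)-\delta_0.\tag{8}$$
Put $c_1=t_1-\log b(0)$.

Take $h$ from Proposition 4. From now on we write $\psi,\psi_k$ for $\psi+m,\psi_k+m$. This only replaces $F^n$ by $F^{n+m}$ in Proposition 5. Choose the approximation so close that $B_{c_0}$ still has a KAM circle, and that
$$\psi'<\eta,\quad|\nu+a|<2\eta\quad\text{on }\Pi,\tag{9}$$
$$|\lambda-1|<\eta,\quad|\psi(0)|<\eta,\quad\psi'(0)>1/\eta,\quad\Bigl|\frac{\nu(0)}{\psi'(0)}-b(0)\Bigr|<2\eta.\tag{10}$$

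**Existence.** By Proposition 5 and Lemma 1, for every sequence $c^{(n)}\to c_0$ we have $k_n(c^{(n)})\in A_g$ for large $n$. Hence $k_n(c_0)\in\operatorname{int}A_g$ for large $n$.

**Non-existence.** Consider a sequence of parameters $k\to1$, $k\ne1$, with normalized solutions $H$. If $H$ had a fixed point, Lemma 2 and (1) would give $E=\bar E=0$ along its graph. This contradicts (6), because $\nu\ne0$ on $\Pi$. So eventually $H>\mathrm{id}$, and $H\to h^+$ by compactness and Proposition 4.

Write the graph of $H$ as $E=|\mu|\,r(t)$ and as $\bar E=|\mu|\,\bar r(s)$, and apply Lemma 3 to the germs $w_k$. Over $I^+$ and $L+I^-$ respectively, $X_k'$ and $Y_k'$ lie in $[\rho/10,2\rho]$. By (5), a bounded number of iterations changes $E$ or $\bar E$ by a factor $1+o(1)$. It follows that, on any fixed compact ranges, all values of $r$ and $\bar r$ are eventually positive and within the factor $C_1=40C_0$ of one another.

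For $t\in\Pi$, (6) and (9) now give
$$0<r(t)+\operatorname{sgn}(\mu)\,\nu_k(t)<\eta C_1r(t).\tag{11}$$
For small $\eta$ we have $\nu_k<0$ on $\Pi$ and $\eta C_1<1/2$. So (11) is impossible when $\mu<0$. Thus $A_g$ misses an interval $(1-\delta,1)$.

Now suppose the sequence consists of parameters $k_n(c_1)$. All implied constants below are absolute. By (9) and (11),
$$r(t)=a(t)+O(\eta)\quad\text{on }\Pi.\tag{12}$$
Hence $r(0)=O(1)$, and (10) gives $(r(0)+\nu(0))/\psi'(0)=b(0)+O(\eta)$. By Proposition 5, the return of the point $(0,r(0))$ has coordinates
$$\bigl(t_1+O(\eta),\ b(0)+O(\eta)\bigr).$$
This point lies on the graph of $H$, so (12) gives $a(t_1)=b(0)+O(\eta)$. For small $\eta$ this contradicts (8).

Thus $k_n(c_1)\notin A_g$ for large $n$. Since $1\in A_g$, Theorem A follows with $\alpha_i=\gamma e^{\lambda c_i}$. ∎

## 4. Proof of Theorem B

Shrinking $U$ and using $A_{cg}=c^{-1}A_g$, we may assume $U\subset(-\frac14,\frac14)$. Replace $K$ by a compact neighbourhood of it in $U$. It then suffices to obtain $K\subset A_g\subset U$. Fix $\epsilon>0$ with $[-\epsilon,\epsilon]\subset K$.

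Where the force vanishes, an orbit moves with constant *speed* $x_{n+1}-x_n$.

### 4.1. Two filters

Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[\epsilon,\infty)$, with $\vartheta'>0$ in between. Put
$$\varphi(x)=\begin{cases}\sin\vartheta(x),&x\le1,\\ \cos\vartheta(x-1),&x\ge1,\end{cases}\qquad f(x)=\varphi(x)-\varphi(x-1).$$
The function $f$ is smooth, is supported in $[0,3]$, and has integral zero.

Consider (1) on the line with $G=\tau f$, $\tau$ small, and $x_n=x+ny$ for $n\ll0$. The total change of speed is a smooth function
$$\Delta(x,y,\tau)=\tau\Delta_1(x,y)+\tau^2\Delta_2(x,y)+O(\tau^3).$$

**Lemma 6.** *Let $y>\epsilon$. Then $\Delta_1(\cdot,y)\equiv0$ if and only if $y=1/m$ for an integer $m$. In that case, $\Delta_2(\cdot,y)\equiv0$ if and only if $m=1$.*

*Proof.* We have $\Delta_1=\sum_nf(x+ny)$, which telescopes to zero when $y=1/m$. Conversely, $f'$ is positive on $(0,\epsilon)$ and is negative only on $(1,1+\epsilon)$. If $\sum_nf'(x+ny)\equiv0$, the first arc is contained in the second modulo $y$. They have the same length $\epsilon<y$, so $1\in y\mathbb Z$.

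Let $y=1/m$. The first-order displacement $\xi_n$ satisfies $\xi_{n+1}-\xi_n=S_n:=\sum_{i\le n}f(x+iy)$. Summing by parts,
$$\Delta_2=\sum_nf'(x+ny)\,\xi_n=-\tfrac12\,\partial_x\sum_nS_n^2 .$$
For $x\in[0,1/m]$, put $s=\sin\vartheta(x)$ and $c=\cos\vartheta(x)$. Apart from zeros, the values of $S_n$ are $s+j$ and $c+j$ for $0\le j<m$. Hence $\sum S_n^2=m(m-1)(s+c)+\text{const}$, which is constant only for $m=1$. ∎

For the second filter, choose a real even Schwartz function $w$ whose Fourier transform $\hat w$ is nonzero on $[0,\infty)$ precisely on
$$(0.8,1.2)\setminus\{(1+k/2)^{-1/2}:k\in K\}.$$
For $y^2\in[0.7,1.3]$, Poisson summation gives
$$\sum_nw((t+n)y)=\frac2y\,\hat w(1/y)\cos2\pi t.\tag{13}$$
The function $w$ has a Schwartz primitive. Cut this primitive off at scale $\ell$ and differentiate. This gives $w_\ell$, supported in $[-\ell,\ell]$ and of integral zero, with $w_\ell-w=O(\ell^{-M})$ in every Schwartz seminorm, for every $M$.

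### 4.2. The force

For a large integer $\ell$, put
$$\delta=\ell^{-15},\qquad d=\ell^{37},\qquad L=\ell^{44},\qquad Q=\lceil1/\epsilon\rceil .$$
Fix a smooth $\varrho\ge0$ of integral $1$, supported in $[0,1]$. A *ramp* of width $W$ from $v$ to $v'$ is the function $(v'-v)W^{-1}\varrho(x/W)$.

Let $g=g_\ell$ be the $L$-periodic sum of the following pieces, each translated to the stated position.

| Position | Piece |
|---|---|
| $0$ | ramp from $0$ to $1$, width $\ell$ |
| $d$ | ramp from $1$ to $-1$, width $\ell^3$ |
| $2d$ | ramp from $-1$ to $0$, width $\ell^3$ |
| $3d$ | $\delta f$ |
| $4d$ | $-\delta f$ |
| $5d$ | ramp from $0$ to $1/4$, width $\ell^3$ |
| $6d$ | $\delta^2w_\ell$ |
| $\ell^4d$ | ramp from $1/4$ to $0$, width $\ell^3$ |
| $b_m=L/m+m\ell^3d$, for $2\le m\le Q$ | $\delta f$ |

Then $g$ is a smooth force. Between the pieces, $V(x)=\int_0^xg$ takes the levels shown.

The filters at $3d$ and $4d$ will force speed $1$ at level $0$. The speed at level $1/4$ then depends only on $k$, and the filter at $6d$ tests whether $k\in K$. The filters at $b_m$ remove unwanted curves near other rational rotation numbers.

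### 4.3. No curves outside $U$

**Lemma 7.** *Let $\Psi$ be an increasing homeomorphism of $\mathbb R$ with $\Psi>\mathrm{id}$ and $\Psi+\Psi^{-1}=2\,\mathrm{id}$ on a compact interval $J$. Write the constant value of $\mathcal E_\Psi$ on $J$ as $y^2/2$, and suppose $0<y\le|J|/100$. Then $\Psi-\mathrm{id}=y+O(y^2/|J|)$ on $J$.*

*Proof.* On $J$, the function $p=\Psi-\mathrm{id}=\mathrm{id}-\Psi^{-1}$ is $1$-Lipschitz and constant along orbits. By the symmetry $\Psi\mapsto-\Psi^{-1}(-\,\cdot)$, it suffices to treat $x$ in the left half of $J$.

With $m=\min(p(x),|J|)$, we have $y^2/2\ge\int_0^{m/2}(p(x)-2s)\,ds\ge m^2/4$. So $p\le2y$ on $J$.

Let $\xi\in[x,\Psi x]$ and $n=\lfloor|J|/(8y)\rfloor$. The inequalities $\Psi^nx\le\Psi^n\xi\le\Psi^{n+1}x$ give $|p(\xi)-p(x)|\le p(x)/n$. Therefore $\mathcal E_\Psi(x)=\frac12p(x)^2(1+O(1/n))$. ∎

**Proposition 8.** *$A_{g_\ell}\subset U$ for all large $\ell$.*

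*Proof.* Otherwise, along a sequence $\ell\to\infty$, there are $k\notin U$ and solutions $H$ for $kg$. In particular $|k|\ge\epsilon$. Constants below are independent of $\ell$ and $k$, and we pass to subsequences freely.

**Step 1: a rational resonance.** For every orbit $(x_n)$ of $H$ and every finitely supported sequence $(\zeta_n)$,
$$\sum_n\bigl[(\zeta_{n+1}-\zeta_n)^2+kg'(x_n)\zeta_n^2\bigr]\ge0.\tag{14}$$
To see this, take another orbit $x_n+\eta_n$ with $\eta_n>0$, and replace $g'$ by the corresponding difference quotients. By (1), the sum becomes $\sum\eta_n\eta_{n+1}(\zeta_{n+1}/\eta_{n+1}-\zeta_n/\eta_n)^2$. Now let $\eta_0\to0$.

Choose $x_0\in[0,\ell]$ with $kg'(x_0)\le-c|k|\ell^{-2}$, where $c>0$ is fixed. Take $\zeta_n=(1-|n|/N)_+$ with $N=\lceil4\ell^2/(c|k|)\rceil$. The squared differences contribute $2/N\le c|k|\ell^{-2}/2$ to (14). Off $[0,\ell]+L\mathbb Z$ we have $g'=O(\ell^{-6})$, so points there contribute $O(|k|\ell^{-4})$ in total. Hence $x_n\in[0,\ell]+L\mathbb Z$ for some $0<|n|<N$.

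We have $|nk|=O(\ell^2)$ and $x_n-x_0=n(x_1-x_0)+O(n^2|k|/\ell)$. So there is a reduced fraction $p/q$, with $1\le q\le|n|$, such that
$$\sigma=H-\mathrm{id}-Lp/q$$
satisfies $\sigma(x_0)=O(\ell)$. Put
$$\kappa=qk,\qquad\Psi=H^q-pL .$$
Both $q$ and $\kappa$ are $O(\ell^2)$. Since $kg'=O(1)$, the Lipschitz constant of $\sigma$ is bounded. Thus $\sigma=O(d)$ on $I=[0,7d]$.

For $q\nmid i$, the interval $I+iL/q$ is at distance at least $\ell^3d/2$ from the support of $g$. This is because $i/q$ is at least $1/q$ away from $\mathbb Z$, and modulo $1$ it either equals $1/m$ or differs from it by at least $1/(qQ)$.

Since $q\sigma=O(\ell^2d)$ on $I$, the orbit of a point $x\in I$ feels no force at times $0<|i|<q$. Consequently, on $I$,
$$\Psi=\mathrm{id}+q\sigma,\qquad\Psi+\Psi^{-1}=2\,\mathrm{id}+\kappa g.\tag{15}$$

**Step 2: the speeds.** By (3), $\mathcal E_\Psi=y^2/2+\kappa V$ on $I$ for some $y\ge0$. Also $\mathcal E_\Psi(x_0)=O(\ell^6)$, so $y=O(\ell^3)$. Since $V$ takes both values $\pm1$ on $I$,
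$$y^2/2\ge|\kappa|\ge q\epsilon.\tag{16}$$
Thus $\mathcal E_\Psi>0$ on $[2d+\ell^3,7d]$. Replacing $(H,p)$ by $(H^{-1},-p)$ if necessary, we may assume $\Psi>\mathrm{id}$ there.

Apply Lemma 7 to the gaps between pieces. Up to errors $O(\ell^6/d)=o(\delta^2)$, the speed of $\Psi$ is $y$ on both sides of the filters at $3d$ and $4d$. To the same accuracy, it is $y_1=(y^2+\kappa/2)^{1/2}$ on both sides of the filter at $6d$.

**Step 3: the filters.** If $y\ge4$, the orbit through $3d+\frac12$ meets the filter at $3d$ only once. Its speed then changes by $\kappa\delta$, which is impossible. So we may assume $y\to y_*>\epsilon$ and $\kappa\to\kappa_*\ne0$.

By Step 2, $\Delta(x,y,\pm\kappa\delta)=o(\delta^2)$ uniformly in $x$. Taking the difference and the sum gives $\Delta_1(\cdot,y_*)\equiv\Delta_2(\cdot,y_*)\equiv0$. By Lemma 6, $y_*=1$. By (16), $\epsilon\le|\kappa_*|\le1/2$, and eventually $q\le Q$. Thus
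$$y_1\to y_{1*}=(1+\kappa_*/2)^{1/2}\in[0.86,1.12]\setminus\{1\}.$$

The $\Psi$-orbit of $6d$ is $6d+ny_1+O(\ell^2\delta^2)$ for $|n|\le2\ell$. By (13), its speed changes across the filter by
$$\kappa\delta^2\bigl(2\hat w(1/y_1)/y_1+o(1)\bigr).$$
Hence $\hat w(1/y_{1*})=0$, which means $\kappa_*\in K$. Since $k\notin U$, this excludes $q=1$.

**Step 4: the case $2\le q\le Q$.** Let $m$ be the least prime factor of $q$. The force vanishes on $[7d,m\ell^3d)+(L/q)\mathbb Z$. So the sequence $H^n(7d)-nLp/q$ crosses $[7d,m\ell^3d)$ in equal steps of size $(y_{1*}+o(1))/q$.

The fraction $np/q$ equals $1/m$ modulo $1$ once every $q$ steps. Hence there is $x^*\in[b_m-4,b_m-2]$ with $q\sigma(x^*)=y_{1*}+o(1)$.

On $I'=[b_m-d,b_m+d]$ we therefore have $\sigma=O(d)$. For $q\nmid i$, the interval $I'+iL/q$ is again at distance at least $\ell^3d/2$ from the support of $g$. So (15) holds on $I'$.

By (3) and Lemma 7, the speed of $\Psi$ on both sides of the filter at $b_m$ is a single constant up to $o(\delta^2)$, and this constant tends to $y_{1*}$. Thus $\Delta_1(\cdot,y_{1*})\equiv0$. This contradicts Lemma 6, because $1/y_{1*}$ is not an integer. ∎

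### 4.4. Curves for all $k\in K$

In a gap between pieces, choose a base point $a$ and write an orbit as $x_n=a+(t+n)y$. Define $r$ by
$$\frac{y^2}{2}-kV=\frac12+\frac rL .$$
In the chart $(t,r)$, the map $F=F_{kg}$ is $T$. All estimates below hold in every $C^j$ norm in $(t,r)$ on bounded sets, uniformly for $k\in K$. The speeds are bounded above and away from zero, since $|kV|\le1/4$.

Take the position of a piece as base point on both of its sides. The passage through the piece is then a map commuting with $T$. We claim it has the form
$$(t,r)\mapsto(t+\text{const},\ r)+o(1),\tag{17}$$
where the constant may depend on $\ell$ and $k$.

*The pieces $\pm\delta f$.* These lie at level $0$, where $y=1+O(1/L)$. By Lemma 6, the speed changes by $O(\delta/L+\delta^3)=o(1/L)$. The phase changes by $O(\delta)$.

*The piece $\delta^2w_\ell$.* The passage takes $O(\ell)$ steps. Summing (1) twice, the deviation from free motion is $O(\delta^2\ell^2)$. Differentiating (1) gives the same bound for its derivatives, by induction. The speed therefore changes by
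$$k\delta^2\sum_nw_\ell((t+n)y)+O(\delta^4\ell^3).$$
Here $y=(1+k/2)^{1/2}+O(1/L)$ with $k\in K$, so the sum is $O(1/L)$ by (13). The change of speed is $o(1/L)$, and the change of phase is $o(1)$.

*A ramp.* Let its width be $1/\varepsilon$. In the variable $z=\varepsilon(x-a)$, equation (1) reads $z_{n+1}-2z_n+z_{n-1}=\varepsilon^2R(z_n)$, where $R=k(v'-v)\varrho$. Fix a large $M$. Expanding in $\varepsilon$, we find $Z=\sum_{j\le M}\varepsilon^{2j}Z_j$ such that, for bounded $s$,
$$Z(s+\varepsilon)-2Z(s)+Z(s-\varepsilon)=\varepsilon^2R(Z(s))+O(\varepsilon^{2M+4}).$$

The leading term solves $Z_0''=R(Z_0)$, with $Z_0=ys$ for $s\le0$. It crosses the ramp with speed bounded below. Each later $Z_j$ vanishes for $s\le0$ and solves a linear equation $Z_j''-R'(Z_0)Z_j=R_j$. Every term of $R_j$ contains either a derivative of $R$ at $Z_0$, or a derivative of order at least four of an earlier $Z_i$. By induction, all the $Z_j$ are affine beyond the ramp. There $Z=\alpha+\tilde ys$, where $\alpha$ and $\tilde y$ are polynomials in $\varepsilon$ with coefficients smooth in $(y,k)$.

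The error $e_n=z_n-Z(\varepsilon(t+n))$ vanishes initially, and its second difference is $O(\varepsilon^2|e_n|)+O(\varepsilon^{2M+4})$. Over $O(1/\varepsilon)$ steps, the discrete Gronwall inequality gives $e_n=O(\varepsilon^{2M+2})$. The same bound follows inductively for derivatives in $(t,y)$. So, just beyond the ramp,
$$x_n=a+\alpha/\varepsilon+(t+n)\tilde y+O(\varepsilon^{2M}).$$

For fixed $y$, the position $x_0(t)$ is increasing in $t$ throughout the passage. Applying (3) to the map $x_0(t)\mapsto x_0(t+1)$ gives
$$\tilde y^2/2-y^2/2-k(v'-v)=O(\varepsilon^{2M}).$$
The left side is a polynomial in $\varepsilon$, so its low-order coefficients vanish identically and the estimate holds with derivatives. For large $M$, the change in $r$ is therefore $o(1)$. The phase shift is $\alpha/(\varepsilon\tilde y)+o(1)$, which is constant up to $O(\ell^3/L)+o(1)$. This proves (17).

It remains to cross the gaps. Moving the base point by $L'\le L$ changes $t$ by
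$$-\frac{L'}{y}=\text{const}+\frac{L'}{L}\,\frac{r}{(1+2kV)^{3/2}}+O(1/L).$$
All but $o(L)$ of a period lies at level $0$. Compose these maps around one period, starting at $a=-d$. For suitable integers $n=n(\ell,k)\sim L$, we obtain
$$D^{-1}F^{n}(t,r)=\bigl(t+c(\ell,k)+r,\ r\bigr)+o(1),\qquad c(\ell,k)\in[0,1].\tag{18}$$

### 4.5. Passage to trigonometric polynomials

For each large $\ell$, choose a Fourier partial sum $\tilde g_\ell$ of $g_\ell$ so close to $g_\ell$ that both of the following hold.

1. $A_{\tilde g_\ell}\subset U$. This is possible by Proposition 8 and compactness, since the necessary condition $k\tilde g_\ell'\ge-2$ bounds $k$.
2. For all $k\in K$, the maps $F$ and $D^{-1}F^{n(\ell,k)}$, written in the chart based at $-d$, change by less than $1/\ell$ in the $C^\ell$ norm on $[-\ell,\ell]\times[-1,1]$.

Suppose there were $k_\ell\in K\setminus A_{\tilde g_\ell}$ for infinitely many $\ell$. Along a subsequence, $c(\ell,k_\ell)\to c$. By (18), the return maps converge to the shear $(t,r)\mapsto(t+c+r,r)$, which has KAM circles in $|r|<1$. Lemma 1 then gives $k_\ell\in A_{\tilde g_\ell}$, a contradiction.

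Hence $K\subset A_{\tilde g_\ell}\subset U$ for large $\ell$. The $1$-periodic trigonometric polynomial $\tilde g_\ell(Lx)/L$ proves Theorem B. ∎
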